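\documentclass{article}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{On the Interval Colouring Thickness of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{interval colourable} if its edges can be properly coloured with integers so that the colours at each vertex are consecutive. Let $\theta(G)$ be the least number of interval colourable subgraphs into which the edges of $G$ can be partitioned, and let $\theta(n)$ be the maximum of $\theta(G)$ over all graphs on $n$ vertices. Asratian, Casselgren, and Petrosyan introduced this parameter and gave a linear upper bound on $\theta(n)$, which Axenovich and Zheng (2023) lowered to $o(n)$. In 2024, Axenovich, Gir\~ao, Hollom, Portier, Powierski, Savery, Tamitegama, and Versteegen showed that $\theta(n)$ lies between $\Omega(\log n/\log\log n)$ and $n^{5/6+o(1)}$. We improve both bounds and determine the order of magnitude: $\theta(n)=\Theta(\log n)$. More precisely, we show that $\theta(G)=O(\log\Delta)$ for every graph $G$ of maximum degree $\Delta\geq 2$, and we give explicit bipartite graphs attaining this bound. The upper bound comes from iterating, over all dyadic scales, a star-covering argument that was devised for modular edge colourings.
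\end{abstract}

\section{Introduction}

Edge colourings in which every vertex sees consecutive colours were introduced by Asratian and Kamalian~\cite{AK} as a model for timetables without idle periods. The edges are meetings between two people, the colours are time slots, and nobody should have to wait between two of their meetings. Forests and regular bipartite graphs have such colourings, whereas odd cycles do not. Even among bipartite graphs there are examples without one, and deciding whether one exists is NP-complete~\cite{Sev}. When a single day does not suffice, one may ask over how many days the meetings must be spread so that nobody waits on any day.

We now make this precise. Graphs are finite and simple, $e(G)$ is the number of edges of $G$, $[r]=\{1,\dots,r\}$, and logarithms are to base~$2$. In an edge-coloured graph, a vertex \emph{sees} the colours of the edges incident with it. An \emph{interval colouring} is a proper edge colouring with integers in which every vertex sees a (possibly empty) set of consecutive integers. The \emph{interval colouring thickness} $\theta(G)$ is the least number of interval colourable subgraphs whose edge sets partition $E(G)$. We write $\theta(n)$ for its maximum over all $n$-vertex graphs.

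This parameter was first studied by Asratian, Casselgren, and Petrosyan~\cite{ACP}. They bounded $\theta(G)$ by a linear function of the maximum degree, which gives $\theta(n)\leq 2\lceil n/5\rceil$, and they asked whether it can be arbitrarily large. Axenovich and Zheng~\cite{AZ} proved that $\theta(n)=o(n)$. The best bounds known to us are due to Axenovich, Gir\~ao, Hollom, Portier, Powierski, Savery, Tamitegama, and Versteegen~\cite{AGH}, who proved that
\[
\Omega\Bigl(\frac{\log n}{\log\log n}\Bigr)\leq\theta(n)\leq n^{5/6+o(1)}.
\]
Their lower bound shows that the thickness is unbounded, but an exponential gap remains in the main quantitative question.

\begin{problem}\label{prob:main}
Determine the order of growth of $\theta(n)$.
\end{problem}

We solve Problem~\ref{prob:main}, with an upper bound that depends on the maximum degree alone.

\begin{theorem}\label{th:main}
For every integer $\Delta\geq2$ and every graph $G$ of maximum degree at most $\Delta$, we have $\theta(G)\leq 10^9\log\Delta$. Furthermore, there are bipartite graphs $G$ on $n$ vertices with $\theta(G)\geq(1/40-o(1))\log n$. In particular, $\theta(n)=\Theta(\log n)$.
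\end{theorem}

It follows that the largest thickness of a graph of maximum degree at most $\Delta$ is $\Theta(\log\Delta)$, and that the largest thickness of a graph with at most $M$ edges is $\Theta(\log M)$. We have not tried to optimise the constants.

The upper bound starts from the star-covering lemma that Berthe, Bonamy, Botler, Carenini, Colucci, Dumas, Ghasemi, and Viana Neto~\cite{BBB} used to bound the mod $k$ chromatic index. They cover one side of a bipartite graph by stars whose sizes are prescribed modulo $k$. Large stars are taken for as long as possible; by maximality, the remaining centres then have few uncovered neighbours; and a Hall-type count completes the cover with single edges. We apply this scheme with stars of sizes $r,r/2,\dots,1$ in turn, where a star with $2^j$ edges receives $2^j$ consecutive colours and each vertex on the covered side has to be a leaf exactly $r$ times. Two additions keep the total loss bounded, although the number of sizes is not. The first is an exchange argument, which ensures that a vertex loses only about two potential centres each time it is covered. The second is a way of dividing the unused centres between the two halves of the palette, with errors that are summable over all scales. The lower bound is independent of these ideas, and we prove it first.
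\medskip

\noindent\textbf{The lower bound.}
As in~\cite{AGH}, we superimpose bipartite graphs with different degrees on a common side. Our graphs are algebraic, and their degrees grow by a factor of only $2$ from one layer to the next. An estimate on common neighbourhoods shows that an interval colourable subgraph contains no more edges than a bounded number of layers do.

Let $m\geq2$, let $q=2^m$, and let $J$ be the set of integers $j$ with $\log m\leq j\leq m$. For each $j\in J$, fix an additive subgroup $W_j$ of the field $\mathbb F_q$ of order $2^j$. Let $X=\mathbb F_q^2$, and let $Y_j$ be the set of triples $(j,s,D)$ in which $s\in\mathbb F_q\setminus\{0\}$ and $D$ is a coset of $W_j$. Put $Y=\bigcup_{j\in J}Y_j$. The bipartite graph $G_m$ has parts $X$ and $Y$, and $(u,v)\in X$ is adjacent to $(j,s,D)$ if $su+s^2v\in D$.

Every vertex of $X$ has exactly $q-1$ neighbours in each $Y_j$. Thus $e(G_m)=|J|(q-1)q^2$, and the vertices of $X$ have degree at most $L=mq$. We also have
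\begin{equation}\label{eq:sizes}
|Y_j|\leq q^2/2^j\qquad\text{and}\qquad |Y|\leq 2q^2/m.
\end{equation}
Finally, two distinct vertices of $X$ have at most $2^{j+1}$ common neighbours in $Y_j$. Indeed, if their difference is $(u,v)\neq(0,0)$, then their common neighbours in $Y_j$ correspond to the non-zero $s$ with $su+s^2v\in W_j$, and the polynomial $su+s^2v$ in $s$ takes each value at most twice.

\begin{lemma}\label{lem:lower}
Every interval colourable subgraph of $G_m$ has at most $20q^3$ edges.
\end{lemma}

\begin{proof}
Fix an interval colouring of a subgraph $H$ of $G_m$. Partition the integers into \emph{cells}, each consisting of $L$ consecutive integers. For a cell $I$, let $X_I$ be the set of vertices of $X$ that see a colour in $I$. A vertex of $X$ sees at most $L$ colours, and these are consecutive, so it lies in at most two sets $X_I$. Hence $\sum_I|X_I|\leq2q^2$.

Say that $y\in Y$ \emph{fills} a cell if it sees all of its colours, and let $f_j(I)$ be the number of vertices of $Y_j$ that fill $I$. The colours seen by $y$ meet at most two cells that $y$ does not fill. Therefore
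\begin{equation}\label{eq:count}
e(H)\leq 2L|Y|+\sum_I\sum_{j\in J}Lf_j(I).
\end{equation}
A vertex that fills $I$ has at least $L$ neighbours in $X_I$. Counting ordered pairs of distinct vertices of $X_I$ together with a common neighbour in $Y_j$, we get $f_j(I)L(L-1)\leq2^{j+1}|X_I|^2$. Since $L-1\geq L/2$ and $f_j(I)\leq|Y_j|$, it follows from~\eqref{eq:sizes} that
\[
Lf_j(I)\leq\min\Bigl\{\frac{Lq^2}{2^j},\ \frac{4|X_I|^2}{L}\,2^j\Bigr\}.
\]
For $\alpha,\beta>0$ we have $\sum_{j\in\mathbb Z}\min\{\alpha2^{-j},\beta2^j\}\leq4\sqrt{\alpha\beta}$, because the sum splits into two geometric series of ratio $1/2$ whose terms are at most $\sqrt{\alpha\beta}$. Thus $\sum_{j\in J}Lf_j(I)\leq8q|X_I|$ for every cell $I$. By~\eqref{eq:sizes} and~\eqref{eq:count}, we obtain $e(H)\leq4q^3+16q^3$.
\end{proof}

The graph $G_m$ has at most $2q^2$ vertices, and $|J|\geq m-\log m$. Given a large $n$, take the largest $m$ with $2\cdot4^m\leq n$ and add isolated vertices to $G_m$. Then $m=\frac12\log n-O(1)$, and Lemma~\ref{lem:lower} gives $\theta(G_m)\geq|J|(q-1)/(20q)$. This proves the following.

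\begin{corollary}\label{cor:lower}
There are bipartite graphs $G$ on $n$ vertices with $\theta(G)\geq(1/40-o(1))\log n$.
\end{corollary}

\section{Proof of Theorem~\ref{th:main}}

It remains to prove the upper bound. We begin with bipartite graphs in which the degrees on one side exceed those on the other by a large constant factor. An \emph{$(A,B)$-bipartite graph} is a bipartite graph with parts $A$ and $B$. We write $d_Q(v)$ for the degree of $v$ in a subgraph $Q$, and $d(v,S)$ for the number of neighbours of $v$ in a vertex set $S$, taken in the graph called $H$. Powers of $2$ include $1$. Our main lemma is the following.

\begin{lemma}\label{lem:main}
Let $r$ be a power of $2$, and let $H$ be an $(A,B)$-bipartite graph with $d_H(a)\leq2r$ for all $a\in A$ and $d_H(b)\geq9000r$ for all $b\in B$. Then some subgraph of $H$ has an interval colouring in which every vertex of $B$ sees exactly the colours in $[r]$.
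\end{lemma}

No lower bound is imposed on the degrees in $A$, so they may range over all scales up to $2r$. This is why a single logarithm suffices in Theorem~\ref{th:main}.

The first step is a Hall-type statement about stars of one fixed size. Its part~(i) is the maximality argument of~\cite{BBB}, and part~(ii) is obtained by an exchange in the spirit of the Mendelsohn--Dulmage theorem~\cite{MD}. Given an $(A,B)$-bipartite graph $H$, a positive integer $r$, and a function $h\colon B\to\mathbb Z_{\geq0}$, an \emph{$(r,h)$-packing with centres $C\subseteq A$} is a spanning subgraph $Q$ of $H$ such that $d_Q(a)=r$ for $a\in C$, $d_Q(a)=0$ for $a\in A\setminus C$, and $d_Q(b)\leq h(b)$ for $b\in B$.

\begin{lemma}\label{lem:packing}
Let $r$ be a positive integer, let $H$ be an $(A,B)$-bipartite graph with $d_H(a)\leq2r$ for all $a\in A$, and let $h\colon B\to\mathbb Z_{\geq0}$. Then there is an $(r,h)$-packing $Q$ with centres $C$ such that the set $U=\{b\in B: d_Q(b)<h(b)\}$ satisfies
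\begin{enumerate}
\item[(i)] $d(a,U)<r$ for every $a\in A\setminus C$;
\item[(ii)] $d(b,C)\leq2d_Q(b)+1$ for every $b\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\subseteq A$ be inclusion-wise maximal among the sets of centres of $(r,h)$-packings; the empty set is one such set. Every packing with centres $C$ satisfies~(i), since otherwise we could add to it $r$ edges from a vertex of $A\setminus C$ to $U$.

For $b\in B$, put $t(b)=\min\{h(b),\lfloor d(b,C)/2\rfloor\}$. Among the packings with centres $C$, choose $Q$ to maximise
\[
\sum_{b\in B}\min\{d_Q(b),t(b)\}.
\]
We claim that $d_Q(b)\geq t(b)$ for every $b\in B$. For $b\in U$ this forces $t(b)<h(b)$, so $\lfloor d(b,C)/2\rfloor=t(b)\leq d_Q(b)$, and~(ii) follows.

Suppose that $d_Q(b_0)<t(b_0)$. Direct the edges of $Q$ from $C$ to $B$, and direct all other edges between $B$ and $C$ from $B$ to $C$. Let $S$ be the set of vertices of $B$ reachable from $b_0$ by directed paths, including $b_0$ itself. If $b\in S\setminus\{b_0\}$, then exchanging the edges in $Q$ and outside $Q$ along a directed path from $b_0$ to $b$ increases $d_Q(b_0)$ by one, decreases $d_Q(b)$ by one, and preserves all other degrees. The result is again a packing with centres $C$. By the choice of $Q$, we must therefore have $d_Q(b)\leq t(b)$. Summing over $S$, and using the strict inequality at $b_0$, we get
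\[
\sum_{b\in S}d_Q(b)<\frac12\sum_{b\in S}d(b,C).
\]
In other words, fewer than half of the edges between $S$ and $C$ lie in $Q$.

Now consider $a\in C$. If some edge between $a$ and $S$ is not in $Q$, then $a$ is reachable from $b_0$. In that case all $r$ edges of $Q$ at $a$ end in $S$, while $d(a,S)\leq2r$. Otherwise, every edge between $a$ and $S$ is in $Q$. In both cases at least half of the edges between $a$ and $S$ lie in $Q$, and summing over $a\in C$ gives a contradiction.
\end{proof}

We shall use the following standard tools; see~\cite{AS}. If $Z$ is binomial with parameters $s$ and $1/2$, then $\mathbb P(|Z-s/2|>t)\leq2\exp(-2t^2/s)$ for $t>0$. If $Z$ is binomial with mean at most $\mu$, then $\mathbb P(Z>2\mu)\leq\exp(-\mu/3)$. We need the Lov\'asz Local Lemma in this form: suppose that each of finitely many events has probability at most $\rho$, is determined by a subset of a family of independent random variables, and shares a variable with at most $D$ of the events, itself included. If $\mathrm e\rho D\leq1$, then with positive probability none of the events occurs.

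Lemma~\ref{lem:main} is a special case of the next statement, which is suited to induction. The set $A'$ in it consists of the centres of stars chosen at larger scales, and $h(b)$ is the number of edges that $b$ still needs. Halving a bipartite graph recursively in order to colour its edges is a classical device~\cite{Gab}, and repeated halving by the Local Lemma with summable errors appears in the work of Alon~\cite{Alon}. Define
\[
g(r)=4000\,(2r-r^{3/4}).
\]
For $r\geq1$ we have $4000r\leq g(r)\leq8000r$, and for $r\geq2$ we have
\begin{equation}\label{eq:g}
g(r)-2g(r/2)=4000\,(2^{1/4}-1)\,r^{3/4}\geq750\,r^{3/4}.
\end{equation}

\begin{lemma}\label{lem:filling}
Let $r$ be a power of $2$, let $A$ and $A'$ be disjoint sets, and let $H$ be an $(A\cup A',B)$-bipartite graph. For $b\in B$, put $h(b)=r-d(b,A')$. Suppose that
\begin{enumerate}
\item[(a)] $d_H(a)=r$ for every $a\in A'$, and $h(b)\geq0$ for every $b\in B$;
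\item[(b)] $d_H(a)\leq2r$ for every $a\in A$;
\item[(c)] $d(b,A)\geq2h(b)+g(r)$ for every $b\in B$ with $h(b)>0$.
\end{enumerate}
Then some subgraph of $H$ has an interval colouring with colours from $[r]$ in which every vertex of $A'\cup B$ sees all $r$ colours.
\end{lemma}

\begin{proof}
We use induction on $r$. Apply Lemma~\ref{lem:packing} to $H[A\cup B]$ and $h$, obtaining $Q$, $C$, and $U$. Let $F$ be the graph formed by the edges of $Q$ and all edges of $H$ incident with $A'$. Put $h'(b)=h(b)-d_Q(b)$. Then every vertex of $A'\cup C$ has degree $r$ in $F$, every $b\in B$ has degree $r-h'(b)$ in $F$, and $U=\{b\in B:h'(b)>0\}$. By~(c) and Lemma~\ref{lem:packing}(ii), every $b\in U$ satisfies
\begin{equation}\label{eq:supply}
d(b,A\setminus C)\geq2h(b)+g(r)-2d_Q(b)-1=2h'(b)+g(r)-1.
\end{equation}

Suppose that $r=1$. By Lemma~\ref{lem:packing}(i), there is no edge between $A\setminus C$ and $U$, so~\eqref{eq:supply} shows that $U$ is empty. Hence $F$ is a matching that covers $A'\cup B$, and we give its edges colour~$1$.

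From now on let $r\geq2$. We first divide $F$ in two. Split each vertex of $F$ into vertices of degree $2$ and at most one vertex of degree $1$. The resulting graph is bipartite, so its non-trivial components are paths and even cycles. Colouring their edges alternately yields a partition of $F$ into subgraphs $F_1$ and $F_2$ whose degrees differ by at most one at every vertex. For $i\in\{1,2\}$, every vertex of $A'\cup C$ has degree exactly $r/2$ in $F_i$. Moreover, for $b\in B$, the number $h_i(b)=r/2-d_{F_i}(b)$ satisfies
\begin{equation}\label{eq:holes}
h_i(b)\in\bigl\{\lfloor h'(b)/2\rfloor,\ \lceil h'(b)/2\rceil\bigr\}.
\end{equation}

Next we divide the unused centres. By~\eqref{eq:supply}, for each $b\in U$ we can fix a set $N_b$ of exactly
\[
s_b=\lceil2h'(b)+g(r)-1\rceil\leq10^4r
\]
neighbours of $b$ in $A\setminus C$. Put each vertex of $A\setminus C$ into $A_1$ or $A_2$, uniformly and independently at random. For $b\in U$, let $\mathcal E_b$ be the event that $|N_b\cap A_1|$ differs from $s_b/2$ by more than $360r^{3/4}$. Then
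\[
\mathbb P(\mathcal E_b)\leq2\exp\Bigl(-\frac{2\cdot360^2\,r^{3/2}}{10^4r}\Bigr)\leq2\exp(-25\sqrt r).
\]
By Lemma~\ref{lem:packing}(i), each vertex of $N_b$ has fewer than $r$ neighbours in $U$. Thus $\mathcal E_b$ shares a variable with at most $10^4r^2$ of these events. Since $2\mathrm e\cdot10^4\leq\mathrm e^{11}$ and $r^2\leq\exp(2\sqrt r)$, we have
\[
\mathrm e\cdot2\exp(-25\sqrt r)\cdot10^4r^2\leq\exp(11-23\sqrt r)<1.
\]
By the Local Lemma, we may fix $A_1$ and $A_2$ so that no $\mathcal E_b$ occurs. Using~\eqref{eq:g} and then~\eqref{eq:holes}, for $b\in U$ and $i\in\{1,2\}$ we obtain
\begin{align}
d(b,A_i)&\geq h'(b)+\frac{g(r)-1}{2}-360r^{3/4}\notag\\
&\geq h'(b)+g(r/2)+15r^{3/4}-\tfrac12\ \geq\ 2h_i(b)+g(r/2).\label{eq:child}
\end{align}

Let $H_i$ consist of $F_i$ and all edges of $H$ between $A_i$ and $U$. We check the hypotheses of the lemma for $H_i$, with $r/2$, $A_i$, $A'\cup C$, and $h_i$ in place of $r$, $A$, $A'$, and $h$. Condition~(a) follows from the choice of $F_i$ and~\eqref{eq:holes}. Condition~(b) holds because each vertex of $A_i$ has fewer than $r$ neighbours in $U$. If $h_i(b)>0$, then $b\in U$ by~\eqref{eq:holes}, so~\eqref{eq:child} gives~(c). By induction, some subgraph of $H_i$ has an interval colouring with colours from $[r/2]$ in which every vertex of $A'\cup C\cup B$ sees all of these colours.

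The graphs $H_1$ and $H_2$ are edge-disjoint. Add $r/2$ to every colour used in $H_2$, and take the union of the two coloured subgraphs. Each vertex of $A'\cup C\cup B$ now sees every colour in $[r]$ exactly once. A vertex of $A_i$ has edges only in $H_i$, so its colours are still distinct and consecutive. This is the required colouring.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Apply Lemma~\ref{lem:filling} with $A'=\emptyset$. Here $h(b)=r$ for all $b\in B$, and condition~(c) holds because $2r+g(r)\leq8002r$.
\end{proof}

\paragraph{Putting the pieces together}
Lemma~\ref{lem:main} allows us to halve the maximum degree of an arbitrary graph by removing a bounded number of interval colourable subgraphs.

\begin{lemma}\label{lem:halving}
Let $p=40000$, let $\Delta>p^2$ be an integer, and let $G$ be a graph of maximum degree at most $\Delta$. Then $G$ has at most $p^2/2$ edge-disjoint interval colourable subgraphs such that deleting their edges leaves a graph of maximum degree at most $\Delta/2$.
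\end{lemma}

\begin{proof}
Assign each vertex to one of $p$ classes $V_1,\dots,V_p$, uniformly and independently at random. The event that a given vertex has more than $2\Delta/p$ neighbours in some class has probability at most $p\exp(-\Delta/(3p))$, and it shares a variable with at most $\Delta^2$ events of this type. Writing $x=\sqrt\Delta>p$, we have
\[
\mathrm e\,p\,\Delta^2\exp(-\Delta/(3p))\leq\mathrm e\,x^5\exp(-x/3)<1.
\]
By the Local Lemma, we may fix the classes so that every vertex has at most $2\Delta/p$ neighbours in each of them. Let $r$ be the power of $2$ with $\Delta/p\leq r<2\Delta/p$.

For $i=1,\dots,p$ in turn, we perform the following step $p/2$ times. Let $G'$ be the graph of the edges not yet deleted. Let $B$ be the set of vertices of $V_i$ whose degree in $G'$ exceeds $\Delta/2$, let $A=V(G)\setminus V_i$, and let $H$ consist of the edges of $G'$ between $A$ and $B$. Every $a\in A$ has $d_H(a)\leq2\Delta/p\leq2r$, and every $b\in B$ has
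\[
d_H(b)>\frac\Delta2-\frac{2\Delta}p=\Bigl(\frac p4-1\Bigr)\frac{2\Delta}p>9000r.
\]
By Lemma~\ref{lem:main}, $H$ has an interval colourable subgraph in which every vertex of $B$ has degree $r$. Delete the edges of this subgraph.

In each of the steps for $V_i$, every vertex of $V_i$ whose degree still exceeds $\Delta/2$ loses $r\geq\Delta/p$ edges. After $p/2$ steps, all vertices of $V_i$ therefore have degree at most $\Delta/2$, and later steps do not increase any degree. Altogether we perform $p^2/2$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The lower bound is Corollary~\ref{cor:lower}. For the upper bound we use induction on $\Delta$, with $p=40000$ as above. If $2\leq\Delta\leq p^2=1.6\cdot10^9$, then by Vizing's theorem $G$ is the union of at most $\Delta+1\leq10^9\log\Delta$ edge-disjoint matchings, and a matching is interval colourable. If $\Delta>p^2$, then Lemma~\ref{lem:halving} and the induction hypothesis for $\lfloor\Delta/2\rfloor$ give
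\[
\theta(G)\leq8\cdot10^8+10^9\log(\Delta/2)\leq10^9\log\Delta.
\]
Since an $n$-vertex graph has maximum degree less than $n$, the two bounds together show that $\theta(n)=\Theta(\log n)$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{th:main} also determines how large a single interval colourable subgraph can be guaranteed to be. Every graph $G$ of maximum degree $\Delta\geq2$ has one with $\Omega(e(G)/\log\Delta)$ edges, and Lemma~\ref{lem:lower} shows that this is optimal up to the constant factor.

One might hope to save the logarithm by letting intervals wrap around. A \emph{cyclic interval colouring} is a proper edge colouring with colours in $\mathbb Z_t$, for some $t$, in which every vertex sees a set of cyclically consecutive colours. Every interval colouring is of this kind for large $t$, so the upper bound of Theorem~\ref{th:main} carries over. The next lemma shows that the lower bound carries over as well, up to its constant. The largest number of such subgraphs needed to partition an $n$-vertex graph is thus also $\Theta(\log n)$.

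\begin{lemma}
Every subgraph of $G_m$ that has a cyclic interval colouring has at most $22q^3$ edges.
\end{lemma}

\begin{proof}
We follow the proof of Lemma~\ref{lem:lower}. Partition $\mathbb Z_t$ into arcs of length $L$, which are now the cells, and at most one shorter arc. A vertex of $X$ still sees colours from at most two cells. A vertex of $Y$ sees colours from at most two cells that it does not fill, and it sees fewer than $L$ colours in the shorter arc. Hence~\eqref{eq:count} holds with $3L|Y|$ in place of $2L|Y|$. The estimates for $f_j(I)$ are unchanged, and the total is at most $6q^3+16q^3$.
\end{proof}

We close with two questions. The constants in Theorem~\ref{th:main} are far apart. The main loss in the upper bound is the ratio between the degrees on the two sides in Lemma~\ref{lem:main}, which enters quadratically in Lemma~\ref{lem:halving}.

\begin{problem}
Does $\theta(n)/\log n$ converge, and if so, to what limit?
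\end{problem}

The graphs $G_m$ have many different degrees on one side, and the proof of Lemma~\ref{lem:lower} depends on this. A bipartite graph is \emph{biregular} if any two vertices on the same side have the same degree. Whether all such graphs are interval colourable is a well-known question, recorded by Jensen and Toft~\cite{JT}. We propose a weaker statement.

\begin{conjecture}\label{conj:biregular}
There is a constant $C$ such that $\theta(G)\leq C$ for every biregular bipartite graph $G$.
\end{conjecture}

Our results give some support for Conjecture~\ref{conj:biregular}. In a biregular graph of maximum degree $\Delta>p^2$, the subgraphs provided by Lemma~\ref{lem:halving} contain at least half of the edges, and for $\Delta\leq p^2$ some matching contains at least a $p^{-2}$ fraction of the edges. So every biregular bipartite graph $G$ has an interval colourable subgraph with at least $e(G)/p^2$ edges. However, the graph that remains need not be biregular, and our method gives no control over the edges it leaves unused.

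\end{document}
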